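# Thurston's asymmetric metric for Anosov representations: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvajales, Dai, Pozzetti and Wienhard proved that Thurston's formula, renormalized by entropy, defines a possibly asymmetric metric on spaces of Zariski dense Anosov representations. We give an elementary proof of their theorem under the same hypotheses. The main step inserts one marker between two group elements and compares two Poincaré series. The proof uses no flows, codings, limit maps or measures. We also prove directly the part of Benoist's limit cone theorem that is needed.

## 1. Introduction

### 1.1 The theorem

Let $G$ be a connected semisimple real algebraic group of non-compact type. Write $\mathfrak a$ for a Cartan subspace, $\Pi$ for the simple restricted roots and $\omega_\alpha$ for the fundamental weights. Let $\mu:G\to\mathfrak a^+$ be the Cartan projection and $\lambda(g)=\lim\mu(g^n)/n$ the Jordan projection.

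Let $\Gamma$ be a non-elementary hyperbolic group, possibly with torsion, and let $|\cdot|$ be the word length for a finite symmetric generating set. For $\emptyset\ne\Theta\subset\Pi$, a representation $\rho:\Gamma\to G$ is *$\Theta$-Anosov* if there are $c,C>0$ with
$$\alpha(\mu(\rho(x)))\ge c|x|-C\qquad(x\in\Gamma,\ \alpha\in\Theta).\tag{1}$$
These are the standing conventions of [CDPW]. Hyperbolicity of $\Gamma$ is no restriction, since it follows from (1) [KLP, BPS].

Fix $\varphi\in\mathfrak a_\Theta^*=\operatorname{span}\{\omega_\alpha:\alpha\in\Theta\}$. It is *positive on the limit cone* of $\rho$ if $\varphi(\lambda(\rho(x)))\ge c\|\lambda(\rho(x))\|$ for some $c>0$ and all $x$. Let $\mathfrak X$ be any set of conjugacy classes of $\Theta$-Anosov representations on whose limit cones $\varphi$ is positive. For $\rho,\rho'\in\mathfrak X$ put
$$L_\rho(x)=\varphi(\lambda(\rho(x))),\qquad h_\rho=\limsup_{T\to\infty}\frac1T\log\#\{[x]:L_\rho(x)\le T\},$$
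$$d(\rho,\rho')=\log\sup_x\frac{h_{\rho'}L_{\rho'}(x)}{h_\rho L_\rho(x)}.$$
Here $[x]$ runs over conjugacy classes, and the supremum is over elements of infinite order.

**Theorem A** ([CDPW, Theorem 6.2]). *The function $d$ is finite, non-negative and satisfies the triangle inequality. Moreover, $d(\rho,\rho')=0$ if and only if $h_\rho L_\rho=h_{\rho'}L_{\rho'}$.*

**Theorem B** (the main theorem, [CDPW, Theorem 1.1]). *Assume in addition that $G$ is simple and center-free, that all representations in $\mathfrak X$ are Zariski dense, and that every automorphism of $G$ leaving $\varphi$ invariant is inner. Then $d$ is a possibly asymmetric metric on $\mathfrak X$.*

### 1.2 Previous proofs

The case of Teichmüller space is due to Thurston [Th]. In general, the difficulty in Theorem A is the case of equality. Two routes to it are known.

**Thermodynamic formalism.** The proof in [CDPW] follows Guillarmou–Knieper–Lefeuvre [GKL]. It uses the Gromov–Mineyev flow of $\Gamma$, its metric Anosov property [BCLS], a Markov coding, and Sambarino's reparametrization theorem [Sa]. It then applies the rigidity of the renormalized intersection [BCLS], which rests on equilibrium states and Livšic cohomology. Torsion requires additional arguments.

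**Patterson–Sullivan theory.** The case of equality can also be deduced from strict convexity of critical exponents. This stronger property was proved by Cantrell–Tanaka [CT] for hyperbolic metrics and by Cantrell–Reyes–Sert [CRS] for hyperbolic metric potentials. Versions for transverse groups and coarse cocycles are due to Canary–Zhang–Zimmer [CZZ], Blayac–Canary–Zhu–Zimmer [BCZZ] and, in 2026, Kim–Zimmer [KZ]. This route constructs measures on a boundary and compares them using shadow estimates and ergodic theory.

The step from Theorem A to Theorem B is made in [CDPW], as in [DK, BCLS], with Benoist's theorem that the limit cone of a Zariski dense subgroup has non-empty interior [Be].

### 1.3 What is new

The contribution is the proof, which replaces this machinery by three short arguments.

1. **A telescoping sum** shows, directly from (1), that $\varphi\circ\mu\circ\rho$ is additive along geodesics up to a bounded error (Lemma 1).
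2. **A one-marker insertion** settles the case of equality (Proposition 6). This is the main new step. If one length function dominates another, their difference $f$ is almost increasing along geodesics. If they are not equal, $f$ jumps across a suitable element $u$. The value $f(a)$ then locates $u$ inside the product $aub$, and this forces a Poincaré series to converge.
3. **One differentiation** turns a linear relation between Jordan projections into an identity of rational functions, to which Zariski density applies (Lemma 7). This replaces Benoist's theorem.

Section 3 contains standard preliminaries on hyperbolic groups, with proofs. No result of [CDPW] is used. We do not treat the other topics of that paper, namely the Finsler norm and the special families of representations.

### 1.4 Background

Beyond basic structure theory of semisimple groups, we use only the following textbook facts.

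**Hyperbolic groups** [GH, BH]. Put $(x|y)=\frac12(|x|+|y|-|x^{-1}y|)$. There is an integer $\delta\ge1$ with
$$(x|z)\ge\min\{(x|y),(y|z)\}-\delta\qquad(x,y,z\in\Gamma).\tag{2}$$
A geodesic from $x$ to $y$ passes within $(x|y)+O(1)$ of the identity. Two bi-infinite quasi-geodesics with the same endpoints are at Hausdorff distance bounded in terms of their constants (the Morse lemma).

If $g$ has infinite order, then $\lim|g^n|/n>0$ and $g^{\pm n}$ converge to boundary points $g^\pm$. These two points have the same stabilizer, which is virtually cyclic. Finally, $\Gamma$ contains a non-abelian free group.

**Tits representations** ([Ti], [BQ, Chapter 6], [GGKW, §3]). For each $\alpha\in\Pi$ there is an irreducible algebraic representation $\Lambda_\alpha:G\to\mathrm{GL}(V_\alpha)$ with the following properties.

- Its highest restricted weight $\chi_\alpha$ is a positive multiple of $\omega_\alpha$, and the highest weight space is a line.
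- Every other weight has the form $\chi_\alpha-\alpha-\sum_{\beta\in\Pi}n_\beta\beta$ with $n_\beta\ge0$.
- For a suitable Euclidean norm, the singular values of $\Lambda_\alpha(g)$ are the numbers $e^{\chi(\mu(g))}$, where $\chi$ runs over the weights with multiplicity. The moduli of its eigenvalues are the numbers $e^{\chi(\lambda(g))}$.

## 2. Potentials

The *cancellation* in a product $ab$ is
$$\kappa(a,b)=(a^{-1}|b)=\tfrac12(|a|+|b|-|ab|).$$
Call $\psi:\Gamma\to\mathbb R$ a *potential* if

- for each $K$, the difference $\psi(ab)-\psi(a)-\psi(b)$ is bounded on the pairs with $\kappa(a,b)\le K$;
- the limit $\ell_\psi(x)=\lim\psi(x^n)/n$ exists for all $x$.

This is a variant of the notion in [CRS]. Potentials form a vector space containing the word length, whose limit function we denote by $\ell_0$.

Since $\kappa(a,b)\le\min\{|a|,|b|\}$, multiplying $x$ on either side by a generator changes $\psi(x)$ by a bounded amount. Hence $|\psi(x)|\le C|x|+C$, $|\ell_\psi|\le C\ell_0$, and $\ell_\psi$ is invariant under conjugation.

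The next statement is known from the theory of dominated splittings [BG, BPS]. Our proof uses only approximation by rank one matrices, the idea behind the avalanche principle [GS]. Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values.

**Lemma 1.** *Let $\pi:\Gamma\to\mathrm{GL}(V)$ be a representation with $(\sigma_2/\sigma_1)(\pi(x))\le Ce^{-c|x|}$, where $c>0$. Then $\psi(x)=\log\|\pi(x)\|$ is a potential.*

*Proof.* Let $A,B$ be images of generators. For a nonzero matrix $X$ put
$$D(X)=\log\frac{\|AXB\|\,\|X\|}{\|AX\|\,\|XB\|}.$$
This function is scale invariant and vanishes when $X$ has rank one. It is Lipschitz on the sphere $\|X\|=1$, since the four norms are bounded away from zero there. Each $X$ on this sphere is at distance $\sigma_2(X)$ from a rank one matrix of norm one. Thus $D(X)=O(\sigma_2(X)/\sigma_1(X))$.

Suppose $\kappa(a,b)=0$, and fix geodesic words for $a$ and $b$. Let $a_i$ consist of the last $i$ letters of $a$, and $b_j$ of the first $j$ letters of $b$. Then $|a_ib_j|=i+j$, and
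$$\psi(ab)-\psi(a)-\psi(b)=\sum_{\substack{0\le i<|a|\\0\le j<|b|}}\big[\psi(a_{i+1}b_{j+1})+\psi(a_ib_j)-\psi(a_{i+1}b_j)-\psi(a_ib_{j+1})\big].$$
The bracket has the form $D(\pi(a_ib_j))$, so it is $O(e^{-c(i+j)})$. The sum is therefore uniformly bounded.

If $\kappa(a,b)\le K$, then $a$ is within $K+O(1)$ of a geodesic from $1$ to $ab$. So $a=a'z$ and $b=z^{-1}b'$ with $\kappa(a',b')=0$ and $|z|\le K+O(1)$. The factors $z^{\pm1}$ change $\psi$ by a bounded amount, so the previous case applies. Finally, $\ell_\psi(x)$ exists: it is the logarithm of the spectral radius of $\pi(x)$. ∎

## 3. Concatenation and counting

The next three lemmas are versions of the local-to-global principle [GH], the extension lemma [Ya], and the count of conjugacy classes in [CK].

Let $K\ge0$ be an integer and put $M=4(K+\delta)$. Call $(x_1,\dots,x_n)$ a *$K$-chain* if $\kappa(x_i,x_{i+1})\le K$ for $i<n$, and $|x_i|\ge M$ for $1<i<n$.

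**Lemma 2.** *In a $K$-chain, $\kappa(x_1\cdots x_i,x_{i+1})$ and $\kappa(x_i,x_{i+1}\cdots x_n)$ are at most $K+\delta$. Hence every potential satisfies $\psi(x_1\cdots x_n)=\sum\psi(x_i)+O(n)$, with a constant depending only on $\psi$ and $K$.*

*Proof.* We prove the first bound by induction on $i$. The second is symmetric. Let $1<i<n$ and $p=x_1\cdots x_{i-1}$. By induction,
$$(x_i^{-1}|(px_i)^{-1})=|x_i|-\kappa(p,x_i)>K+\delta.$$
Since $(x_i^{-1}|x_{i+1})\le K$, inequality (2) forces $((px_i)^{-1}|x_{i+1})\le K+\delta$. ∎

**Lemma 3.** *Let $g$ have infinite order. There are conjugates $g_1,g_2,g_3$ of $g$ and an integer $K$ with the following property. For all $N\ge1$ and $a,b\in\Gamma$, some $u\in\{g_1^N,g_2^N,g_3^N\}$ satisfies $\kappa(a,u)\le K$ and $\kappa(u,b)\le K$.*

*Proof.* The common stabilizer of $g^\pm$ has infinite index. So we can choose three conjugates with distinct points $g_i^+$ and distinct points $g_i^-$. Then $(g_i^N|g_j^N)$ and $(g_i^{-N}|g_j^{-N})$ are bounded by an integer $K_0$, for all $N$ and $i\ne j$. Put $K=K_0+\delta$. By (2), at most one index has $(a^{-1}|g_i^N)>K$, and at most one has $(g_i^{-N}|b)>K$. Take a remaining index. ∎

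**Lemma 4.** *There is a subset $R\subset\Gamma$ such that:*

(a) *every element of $\Gamma$ is within a uniformly bounded distance of $R$;*

(b) *for every potential $\psi$, the difference $\psi-\ell_\psi$ is bounded on $R$;*

(c) *$R$ meets all but finitely many conjugacy classes, and each $x\in R$ has $O(|x|)$ conjugates in $R$.*

*Proof.* Take $K$ from Lemma 3 for some $g$, and let
$$R=\{au:\ |a|,|u|\ge M,\ \ \kappa(a,u)\le K,\ \ \kappa(u,a)\le K\}.$$
For (a), apply Lemma 3 with $b=a$ and one fixed large $N$. This covers all $a$ with $|a|\ge M$, and only finitely many elements remain. For (b), apply Lemma 2 to the chain $(a,u,\dots,a,u)$ to get $\psi((au)^n)=n\psi(au)+O(n)$.

For (c), let $x$ be a shortest element of its conjugacy class, with $|x|\ge2M$. Cutting a geodesic word in the middle gives $x=au$ with $\kappa(a,u)=\kappa(u,a)=0$, so $x\in R$.

Now let $x=au$ be any element of $R$. Let $Y_x$ be the bi-infinite path through the points $x^k$ that alternately reads geodesic words for $a$ and $u$. A subpath of length $T$ reads a $K$-chain with at most $T/M+1$ junctions, because shortening the two end pieces does not increase cancellation. By Lemma 2, its endpoints are at distance at least
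$$T-2(K+\delta)(T/M+1)=(T-M)/2.$$
So the paths $Y_x$ are quasi-geodesics with uniform constants.

If $y=t^{-1}xt\in R$, then $Y_x$ and $tY_y$ both have endpoints $x^\pm$. By the Morse lemma, $t$ is uniformly close to $Y_x$. Thus $t=x^kpz$, where $|z|$ is bounded and $p$ is one of the $|a|+|u|\le|x|+2K$ vertices in one period of $Y_x$. This leaves $O(|x|)$ possibilities for $y=(pz)^{-1}x(pz)$. ∎

Call a potential $\psi$ *positive* if $\ell_\psi\ge c\ell_0$ for some $c>0$. For such $\psi$ put
$$h_\psi=\limsup_{T\to\infty}\frac1T\log\#\{[x]:\ell_\psi(x)\le T\},\qquad P_\psi(s)=\sum_{x\in\Gamma}e^{-s\psi(x)}.$$

**Lemma 5.** *Let $\psi$ be a potential.*

(i) *If $\ell_\psi\ge0$, then $\psi$ is bounded below.*

(ii) *If $\psi$ is positive, then $0<h_\psi<\infty$, and $P_\psi(s)<\infty$ if and only if $s>h_\psi$.*

*Proof.* Part (i) follows from Lemma 4(a) and (b).

For (ii), applying (i) to $\psi-c|\cdot|$ gives $c|x|-C\le\psi(x)\le C|x|+C$. Consider the three counts
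$$\#\{x\in\Gamma:\psi(x)\le T\},\qquad\#\{x\in R:\psi(x)\le T\},\qquad\#\{[x]:\ell_\psi(x)\le T\}.$$
By Lemma 4, for large $T$ they bound one another up to a factor $O(T)$ and a bounded shift of $T$. So $h_\psi$ is the growth rate of the first count, which is the abscissa of convergence of $P_\psi$. It lies in $(0,\infty)$ because $\Gamma$ has exponential growth.

It remains to show that $P_\psi(h_\psi)=\infty$. Choose $C_1$ such that $\psi(ab)\ge\psi(a)+\psi(b)-C_1$ whenever $\kappa(a,b)=0$. For $s>0$ put
$$Z_n(s)=\sum_{|x|=n}e^{-s(\psi(x)-C_1)}.$$
Cutting geodesic words gives $Z_{m+n}\le Z_mZ_n$. If $P_\psi(h_\psi)<\infty$, then $Z_n(h_\psi)<1$ for some $n\ge1$. By continuity, $Z_n(s)<1$ for some $0<s<h_\psi$. Then $Z_m(s)$ decays exponentially in $m$, so $P_\psi(s)<\infty$, a contradiction. ∎

## 4. The marker argument and Theorem A

Obtaining a growth gap from a divergent Poincaré series is a classical device; see [DPPS, Ya]. The point here is to insert a marker after the elements of each level set of the difference of two potentials. This gives a bound that is uniform in the level.

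**Proposition 6.** *Let $\psi_1,\psi_2$ be positive potentials with $\ell_{\psi_2}\le\ell_{\psi_1}$ and $\ell_{\psi_2}\ne\ell_{\psi_1}$. Then $h_{\psi_1}<h_{\psi_2}$.*

*Proof.* Put $f=\psi_1-\psi_2$ and choose $g$ with $\ell_f(g)>0$. It has infinite order. Take $g_1,g_2,g_3$ and $K$ from Lemma 3. By Lemma 5(i), there is an integer $C_0\ge0$ such that $f\ge-C_0$ and
$$f(xy)\ge f(x)+f(y)-C_0\quad\text{whenever }\kappa(x,y)\le K+2\delta.$$
Since $\ell_f(g_i)>0$, we can now fix $N$ so large that the three *markers* $u=g_i^N$ satisfy
$$|u|\ge M\qquad\text{and}\qquad f(u)\ge3C_0+1.$$
Let $m$ be the largest length of a marker.

For each pair $(a,b)$ choose a marker $u$ as in Lemma 3, and put $\Phi(a,b)=aub$. Since $(a,u,b)$ is a $K$-chain, there is a constant $C$ with
$$\psi_2(\Phi(a,b))\le\psi_2(a)+\psi_2(b)+C.\tag{3}$$
Partition $\Gamma$ into the sets $E_k=\{a:k\le f(a)<k+1\}$, for integers $k\ge-C_0$.

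**Claim.** *There is $Q$, independent of $k$, such that $\Phi$ is at most $Q$-to-one on $E_k\times\Gamma$.*

Fix $w\in\Gamma$, and call $x$ a *prefix* of $w$ if $\kappa(x,x^{-1}w)\le K+\delta$. If $w=\Phi(a,b)=aub$, then $a$ and $au$ are prefixes by Lemma 2. The identity $\kappa(x,x^{-1}y)=|x|-(x|y)$ and inequality (2) give
$$\kappa(x,x^{-1}y)\le K+2\delta\quad\text{for all prefixes }x,y\text{ with }|x|\le|y|.\tag{4}$$
When $|x|=|y|$, this says $|x^{-1}y|\le2K+4\delta$. So $w$ has at most $B$ prefixes of each length, where $B$ is the size of a ball of radius $2K+4\delta$.

Suppose $w=\Phi(a,b)=\Phi(a',b')$ with $|a'|\ge|a|+m$, and let $u$ be the marker of $(a,b)$. Then (4) applies to $x=au$ and $y=a'$, so
$$f(a')\ge f(au)-2C_0\ge f(a)+f(u)-3C_0\ge f(a)+1.$$
Hence $a$ and $a'$ do not lie in the same $E_k$. Among the preimages of $w$ in $E_k\times\Gamma$, the length $|a|$ therefore takes at most $m$ values. Since $a$, $u$ and $w$ determine $b$, the claim holds with $Q=3Bm$.

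Write $h=h_{\psi_2}$. For $s>h$, the claim and (3) give
$$\Big(\sum_{a\in E_k}e^{-s\psi_2(a)}\Big)P_{\psi_2}(s)\le e^{sC}\sum_{(a,b)\in E_k\times\Gamma}e^{-s\psi_2(\Phi(a,b))}\le Qe^{sC}P_{\psi_2}(s).$$
Cancel the finite positive number $P_{\psi_2}(s)$ and let $s\downarrow h$. We get $\sum_{a\in E_k}e^{-h\psi_2(a)}\le Qe^{hC}$ for every $k$. Since $\psi_1\ge\psi_2+k$ on $E_k$,
$$P_{\psi_1}(h)\le Qe^{hC}\sum_{k\ge-C_0}e^{-hk}<\infty.$$
By Lemma 5(ii), $h>h_{\psi_1}$. ∎

**Proof of Theorem A.** Write $\varphi=\sum_{\alpha\in\Theta}c_\alpha\chi_\alpha$ with real coefficients, and let $\rho\in\mathfrak X$. We have $(\sigma_2/\sigma_1)(\Lambda_\alpha(g))\le e^{-\alpha(\mu(g))}$. So by (1) and Lemma 1,
$$\psi_\rho(x)=\varphi(\mu(\rho(x)))=\sum_{\alpha\in\Theta}c_\alpha\log\|\Lambda_\alpha(\rho(x))\|$$
is a potential, and $\ell_{\psi_\rho}=L_\rho$. Applying (1) to powers of $x$ gives
$$\alpha(\lambda(\rho(x)))\ge c\,\ell_0(x)\qquad(\alpha\in\Theta).\tag{5}$$
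As $\varphi$ is positive on the limit cone, it follows that $\psi_\rho$ is a positive potential.

Thus $0<h_\rho<\infty$, and $L_\rho$ lies between two positive multiples of $\ell_0$. So $d$ is finite. The triangle inequality is immediate from the definition.

The potentials $h_\rho\psi_\rho$ and $h_{\rho'}\psi_{\rho'}$ both have entropy $1$. If $d(\rho,\rho')\le0$, then $h_{\rho'}L_{\rho'}\le h_\rho L_\rho$, and Proposition 6 forces $h_{\rho'}L_{\rho'}=h_\rho L_\rho$. This equality in turn gives $d(\rho,\rho')=0$. Both remaining assertions follow. ∎

## 5. Rigidity and Theorem B

The next lemma is the part of Benoist's theorem [Be] that we need. Step 1 is a familiar limit formula, of the kind Benoist uses to pass from spectral radii to cross-ratios; see [BQ, Chapter 7].

**Lemma 7.** *Let $\Delta$ be a Zariski dense subgroup of the semisimple group $G$, and let $I\subset\Pi$. Suppose some $\gamma\in\Delta$ has $\alpha(\lambda(\gamma))>0$ for all $\alpha\in I$. Then the functions $\chi_\alpha\circ\lambda$, $\alpha\in I$, are linearly independent on $\Delta$.*

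*Proof.* Suppose $\sum_{\alpha\in I}c_\alpha\chi_\alpha\circ\lambda=0$ is a nontrivial relation on $\Delta$. Shrinking $I$, assume that all $c_\alpha\ne0$. Conjugating $\Delta$, assume that the hyperbolic part of $\gamma$ is $\exp\lambda(\gamma)$. We omit $\Lambda_\alpha$ from the notation.

Let $v_\alpha\in V_\alpha$ be a highest weight vector. Let $\theta_\alpha$ be the linear form with $\theta_\alpha(v_\alpha)=1$ that vanishes on the other weight spaces. Since $\alpha(\lambda(\gamma))>0$, we have $\gamma v_\alpha=t_\alpha v_\alpha$ for a real $t_\alpha\ne0$, and $t_\alpha^{-n}\gamma^n$ converges to the projection $v_\alpha\otimes\theta_\alpha$. In particular $\theta_\alpha\circ\gamma=t_\alpha\theta_\alpha$. The set
$$\Omega=\{g\in G:\theta_\alpha(gv_\alpha)\ne0\text{ for all }\alpha\in I\}$$
is Zariski open and contains $1$.

*Step 1: pass to matrix coefficients.* The spectral radius of $t_\alpha^{-n}g\gamma^n$ on $V_\alpha$ tends to $|\theta_\alpha(gv_\alpha)|$. Subtract the relation at $\gamma^n$ from the relation at $g\gamma^n$ and let $n\to\infty$. This gives
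$$\sum_\alpha c_\alpha\log|\theta_\alpha(gv_\alpha)|=0\qquad(g\in\Delta\cap\Omega).\tag{6}$$

*Step 2: differentiate.* By Zariski density and irreducibility, some $b\in\Delta\cap\Omega$ moves at least one of the lines $\mathbb Rv_\alpha$. Then $\gamma^nb\in\Omega$, and we put
$$v_{\alpha,n}=\frac{\gamma^nbv_\alpha}{\theta_\alpha(\gamma^nbv_\alpha)},\qquad\varepsilon_n=\max_\alpha\|v_{\alpha,n}-v_\alpha\|.$$
We have $\varepsilon_n>0$ and $\varepsilon_n\to0$. Along a subsequence, the vectors $(v_{\alpha,n}-v_\alpha)/\varepsilon_n$ converge to vectors $w_\alpha\in\ker\theta_\alpha$, not all zero.

Fix $g\in\Delta\cap\Omega$. For large $n$, equation (6) applies to $g\gamma^nb$, $\gamma^nb$ and $g$, and yields
$$\sum_\alpha c_\alpha\log\left|1+\frac{\theta_\alpha(g(v_{\alpha,n}-v_\alpha))}{\theta_\alpha(gv_\alpha)}\right|=0.$$
Divide by $\varepsilon_n$ and pass to the limit:
$$\sum_\alpha c_\alpha F_\alpha(g)=0,\qquad\text{where }F_\alpha(g)=\frac{\theta_\alpha(gw_\alpha)}{\theta_\alpha(gv_\alpha)}.\tag{7}$$
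The $F_\alpha$ are rational functions, so by Zariski density (7) holds on all of $\Omega$.

*Step 3: separate the terms.* Say that $X\in\mathfrak g$ *kills* $F$ if $\frac{d}{dt}\big|_{t=0}F(e^{tX}g)=0$ for all $g\in\Omega$. The elements that kill $F$ form a Lie subalgebra.

If $\theta_\alpha\circ X\in\mathbb R\theta_\alpha$, then $X$ kills $F_\alpha$. This holds for $X$ in the centralizer $\mathfrak g_0$ of $\mathfrak a$, and for $X$ in a negative root space. It also holds for $X\in\mathfrak g_\beta$ with $\beta\in\Pi\setminus\{\alpha\}$, because $\chi_\alpha-\beta$ is not a weight.

In particular, $\mathfrak g_\alpha$ kills every $F_\beta$ with $\beta\ne\alpha$. By (7), it kills $F_\alpha$ too. So $F_\alpha$ is killed by $\mathfrak g_0$, by all negative root spaces and by all simple root spaces. These generate $\mathfrak g$, so $F_\alpha$ is locally constant.

Since $F_\alpha(1)=0$, we get $\theta_\alpha(gw_\alpha)=0$ for $g$ near $1$, and hence for all $g\in G$. Irreducibility gives $w_\alpha=0$. This holds for every $\alpha\in I$, a contradiction. ∎

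We finish with the usual product argument [DK, BCLS].

**Proof of Theorem B.** By Theorem A, it suffices to show that $h_\rho L_\rho=h_{\rho'}L_{\rho'}$ implies that $\rho$ and $\rho'$ are conjugate. Fix $x\in\Gamma$ of infinite order. By (5), every root in $\Theta$ is positive on both $\lambda(\rho(x))$ and $\lambda(\rho'(x))$.

Let $\Delta=(\rho,\rho')(\Gamma)\subset G\times G$. The nonzero functional $(h_\rho\varphi,-h_{\rho'}\varphi)$ vanishes on its Jordan projections. Lemma 7, with $I$ consisting of the two copies of $\Theta$, shows that $\Delta$ is not Zariski dense.

The Lie algebra $\mathfrak h$ of its Zariski closure is thus a proper subalgebra of $\mathfrak g\oplus\mathfrak g$. It projects onto both factors, since $\rho$ and $\rho'$ are Zariski dense. Its intersection with each factor is then a proper ideal of $\mathfrak g$, hence zero. So $\mathfrak h$ is the graph of an automorphism of $\mathfrak g$. As $G$ is connected and center-free, this is the differential of an automorphism $\tau$ of $G$. Since $\Delta$ normalizes $\mathfrak h$ and $\mathrm{Ad}$ is injective, $\rho'=\tau\circ\rho$.

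Let $\tau_*$ be the induced linear map of $\mathfrak a$, so that $\lambda\circ\tau=\tau_*\circ\lambda$. It permutes the simple roots, and the fundamental weights accordingly, so it has finite order. The functional
$$h_\rho\,\varphi-h_{\rho'}\,\varphi\circ\tau_*$$
vanishes on $\lambda(\rho(\Gamma))$. It is a combination of the $\chi_\alpha$ with $\alpha$ in $I=\Theta\cup\{\beta\circ\tau_*:\beta\in\Theta\}$, and all these roots are positive on $\lambda(\rho(x))$. By Lemma 7, applied to $\rho(\Gamma)$, the functional is zero.

Hence $\varphi\circ\tau_*$ is a positive multiple of $\varphi$. Since $\tau_*$ has finite order, $\varphi\circ\tau_*=\varphi$. By hypothesis $\tau$ is inner, so $\rho$ and $\rho'$ are conjugate. ∎
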